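\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}

\title[Invariant annuli and chirality]{Invariant annuli and the chirality of tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Cho and McCullough implies that a non-trivial knot with a unique unknotting tunnel is chiral, but leaves open the case of knots with several tunnels. We determine the chirality of all tunnel number one knots: the amphichiral ones are exactly the two-bridge knots $\mathfrak b(p,q)$ with $q^2\equiv-1 \pmod p$. The proof shows that a genus two Heegaard surface can be made invariant under a free orientation-reversing involution outside two or three annuli.
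\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The symmetry group $\MCG(\sphere,K)$ of a knot $K$ consists of the isotopy classes of homeomorphisms of the pair $(\sphere,K)$. The classes that preserve the orientation of $\sphere$ form a subgroup $\MCG_+(\sphere,K)$. The knot is \emph{chiral} if the two groups coincide, and \emph{amphichiral} otherwise. A non-trivial knot has \emph{tunnel number one} if its exterior becomes a handlebody when a suitable arc, a \emph{tunnel}, is drilled out. Equivalently, the exterior has a Heegaard surface of genus two. Two-bridge knots, torus knots and, more generally, $(1,1)$-knots have tunnel number one.

The hyperelliptic involution of the Heegaard surface shows that every tunnel number one knot is invertible. To find its symmetry type, it remains to decide whether it is amphichiral. For two-bridge knots this was done by Schubert \cite{Schu}. The satellite, Montesinos and alternating knots of tunnel number one have been listed by Morimoto--Sakuma \cite{MS}, Klimenko--Sakuma \cite{KS} and Lackenby \cite{La}, respectively, so they can be examined family by family.

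The strongest general result we know of is due to Cho--McCullough \cite[Theorem 16.2]{CM09}: no orientation-reversing homeomorphism of $\sphere$ preserves a non-trivial knot together with one of its tunnels. Hence a knot with a unique tunnel is chiral. By Scharlemann--Tomova \cite{ST}, this applies whenever the Heegaard splitting has large distance. It gives no information when a symmetry may exchange two tunnels, as happens for the figure-eight knot. Knots with several tunnels are plentiful \cite{CM13}, and to our knowledge their chirality has remained undetermined, even within the class of $(1,1)$-knots.

This paper answers the question for all tunnel number one knots. Part of our argument resembles that of Wang \cite{Wa}, who proves that an irreducible genus two handlebody-knot with a unique unknotting annulus of type $2$ is chiral. There, uniqueness forces a symmetry to preserve the annulus. Cutting a genus two surface along the resulting curves turns the symmetry into an involution of a four-punctured sphere, and such involutions can be listed. A hyperbolic knot exterior has no essential annulus to begin with. Our first result shows that an orientation-reversing involution itself produces annuli that serve the same purpose.

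\begin{theorem}\label{thm:decomposition}
Let $M$ be an orientable one-cusped hyperbolic $3$-manifold of finite volume with its cusp removed, and $\rho$ an orientation-reversing isometric involution of $M$ without fixed points. Let $M=A\cup_PB$ be a genus two Heegaard splitting with $\partial M\subset A$. After an isotopy of $P$, there is a $\rho$-invariant submanifold $U$, the disjoint union of a collar $U_0$ of $\partial M$ and solid tori $U_1,\dots,U_k$, $k\geq0$, such that
\[M_0:=\overline{M-U},\qquad F:=P\cap M_0,\qquad H:=B\cap M_0\]
have the following properties.
\begin{enumerate}
\item $\rho F=F$ and $\rho H=A\cap M_0$.
\item $F$ is either a four-holed sphere with exactly two $\rho$-invariant boundary circles, or two pairs of pants exchanged by $\rho$.
\item $P\cap U$ consists of annuli whose cores are non-trivial in $\pi_1(M)$, and every $U_i$ contains at least one of them.
\end{enumerate}
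\end{theorem}

Listing the possible actions of $\rho$ on $\partial F$ leads to the main result.

\begin{theorem}\label{thm:main}
A tunnel number one knot is amphichiral if and only if it is a two-bridge knot $\mathfrak b(p,q)$ with $q^2\equiv-1\pmod p$.
\end{theorem}

Since a $b$-bridge knot has tunnel number at most $b-1$, we obtain the following.

\begin{corollary}
Every tunnel number one knot of bridge number at least three is chiral; in particular, so is every non-trivial $(1,1)$-knot that is not two-bridge. Every amphichiral three-bridge knot has tunnel number exactly two.
\end{corollary}

The proof of Theorem \ref{thm:decomposition} compares a sweepout with its image under $\rho$. This technique is due to Hodgson--Rubinstein \cite{HR}, and was developed for orientation-preserving involutions by Rieck--Rubinstein \cite{RR}. The equivariant exchange of disks goes back to Livesay \cite{Li}. Pairs of genus two Heegaard surfaces that agree outside some annuli appear as the cabling examples in the classification of Rubinstein--Scharlemann \cite{RS}, amended by Berge--Scharlemann \cite{BS}. We do not use that classification: a parity argument, special to genus two and free involutions, leads directly to this configuration. To deduce Theorem \ref{thm:main}, we use results of Morimoto--Sakuma, Gordon--Reid, Scharlemann and Gabai, which are stated in Section \ref{sec:prelim}.

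\section{Preliminaries}\label{sec:prelim}

We work in the smooth category, allowing surfaces to have creases along circles. The \emph{longitude} of a knot is its preferred longitude. A set is \emph{invariant} if the involution under discussion maps it to itself.

\begin{lemma}\label{lm:known}
Let $K$ be a knot of tunnel number one.
\begin{enumerate}
\item\label{it:MS} \textup{\cite{MS}} If $K$ is a satellite knot, then it has a non-trivial torus knot as a companion, and the exterior of $K$ in the companion solid torus is the exterior of a two-bridge link other than the trivial link and the Hopf link.
\item\label{it:GR} \textup{\cite{GR}} If a $2$-sphere meets $K$ transversely in four points, then its intersection with the exterior of $K$ is compressible.
\item\label{it:Sch} \textup{\cite{Sch}} If $K$ is hyperbolic and has genus one, then it is a two-bridge knot.
\end{enumerate}
\end{lemma}

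\begin{lemma}[\textbf{\cite[Corollary 8.3]{Ga}}]\label{lm:gabai}
The manifold obtained by $0$-surgery on a non-trivial knot contains no non-separating $2$-sphere.
\end{lemma}

The next lemma is well known; we include the proof to fix the action on the boundary.

\begin{lemma}\label{lm:involution}
The exterior $M$ of an invertible, amphichiral, hyperbolic knot $K$ admits an orientation-reversing isometric involution $\rho$ without fixed points. It extends to an involution of $(\sphere,K)$, and acts on the classes of the meridian and longitude by $\mu\mapsto\mu$ and $\lambda\mapsto-\lambda$.
\end{lemma}
\begin{proof}
An orientation-reversing symmetry acts on $H_1(\partial M)$ by $\pm\operatorname{diag}(1,-1)$, and an inversion acts by $-1$. By Mostow--Prasad rigidity, there is therefore an isometry $\rho$, of finite order, with $\mu\mapsto\mu$ and $\lambda\mapsto-\lambda$. In suitable affine coordinates on $\partial M=\R^2/\Z^2$, with the meridian in the $x$-direction, it is given by $(x,y)\mapsto(x+a,-y)$. Coning over the meridian disks extends $\rho$ to a periodic map of $\sphere$.

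Now $\rho^2$ preserves the orientation and fixes the non-trivial knot $K$ pointwise, so it is the identity by the Smith conjecture \cite{MB}. Thus $a\in\{0,\frac12\}$. By Smith theory, the fixed set of $\rho$ in $\sphere$ is a $2$-sphere or a pair of points. If $a=0$, it is a sphere meeting $K$ twice. Then $K$ is the connected sum of a knot and its mirror image, and is not hyperbolic. So $a=\frac12$, and $\rho$ has two isolated fixed points on $K$. Hence it has no others.
\end{proof}

For the rest of this section and in Section \ref{sec:annuli}, $M$ and $\rho$ are as in Theorem \ref{thm:decomposition}, and $N:=M/\rho$. The group $\pi_1(N)$ is a torsion-free discrete group of isometries of $\mathbb H^3$. We need two standard consequences.
\begin{itemize}
\item[(H1)] Each non-trivial element of $\pi_1(N)$ lies in exactly one maximal virtually abelian subgroup, the stabilizer of its fixed set at infinity. This subgroup is its own normalizer, and is either infinite cyclic or conjugate to $\pi_1(\partial N)$.
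\item[(H2)] In the cover $\widetilde N$ of $N$ with fundamental group $\pi_1(\partial N)$, one boundary component maps homeomorphically onto $\partial N$, and the others are planes.
\end{itemize}

\begin{definition}
A subset of $M$ or $N$ is \emph{elementary} if the fundamental group of each of its path components has virtually abelian image in $\pi_1(N)$.
\end{definition}

Subsets of elementary sets are elementary, and an invariant subset of $M$ is elementary if and only if its image in $N$ is. A Heegaard surface is not elementary, as its fundamental group maps onto $\pi_1(M)$.

\begin{lemma}\label{lm:tori}
Every torus $T$ in the interior of $M$ separates, and one of its sides $U_T$ is a solid torus, a collar of $\partial M$, or contained in a ball. In particular, $U_T$ is elementary.
\end{lemma}
\begin{proof}
An incompressible torus in $M$ is boundary-parallel. A compressible torus in an irreducible manifold bounds a solid torus or lies in a ball.
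\end{proof}

\section{Invariant annuli}\label{sec:annuli}

Let $M=A\cup_PB$ be a genus two Heegaard splitting. Thus $B$ is a handlebody, and $A$ is a collar of $\partial M$ with one $1$-handle attached.

\begin{lemma}[\textbf{Parity}]\label{lm:parity}
If $P$ is transverse to $\rho P$, then $A\cap\rho A$ or $B\cap\rho B$ is elementary.
\end{lemma}
\begin{proof}
Put $Q:=\rho P$. Each component of $A\cap\rho A$ or $B\cap\rho B$ deformation retracts onto a compact subset disjoint from $P\cup Q$. We refer to this as \emph{shrinking} it.

\smallskip\noindent
\textbf{Case 1: some circle of $P\cap Q$ is essential in exactly one of $P,Q$.}
Applying $\rho$ if necessary, we find a disk $D\subset Q$ whose boundary is essential in $P$. Choose $D$ innermost with this property. Cut $D$ along $P$, and let $D_0$ be the piece containing $\partial D$. It is properly embedded in $V$, where $V=A$ or $V=B$, and its other boundary circles bound disks in $P$. Cap these circles off with the disks pushed slightly into $V$, the inner ones further than the outer ones. This gives a compressing disk $D'$ for $P$ in $V$, contained in the union of $D_0$ and an arbitrarily thin collar of $P$.

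After shrinking, $V\cap\rho V$ misses $D'$. Since $P$ has genus two, each component of $V$ cut along $D'$ is a solid torus or a thickened torus. Therefore $V\cap\rho V$ is elementary.

\smallskip\noindent
\textbf{Case 2: every circle of $P\cap Q$ is essential in both surfaces or in neither.}
Let $m$ be the number of inessential circles. None of them is invariant, for its image in $N$ would represent an element of order two. Hence $m$ is even.

The boundary of $W:=B\cap\rho B$ is the union of $P\cap\rho B$ and its image under $\rho$. Since $\rho$ acts freely on $W$,
\begin{equation}\label{eq:parity}
\chi(P\cap\rho B)=\tfrac12\chi(\partial W)=\chi(W)\equiv0\pmod 2.
\end{equation}
Cut $P$ along the essential circles. Apart from the disks bounded by inessential circles, each piece lies in $\rho A$ or in $\rho B$. Let $P_A$ and $P_B$ be the unions of the pieces of the first and second kind. One obtains $P\cap\rho B$ from $P_B$ by switching sides on $m$ possibly nested disks, and each switch changes the parity of the Euler characteristic. By \eqref{eq:parity}, $\chi(P_B)$ is even. All pieces have non-positive Euler characteristic, and $\chi(P_A)+\chi(P_B)=-2$. So one of $P_A,P_B$ is a possibly empty union of annuli.

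We now remove the inessential circles by isotoping $P$, keeping $Q$, $\rho A$ and $\rho B$ fixed. An innermost disk $D\subset Q$ cuts a ball $\beta$ off $V$, where $V=A$ or $B$, and we push $P$ across $\beta$. The intersection of either side of $P$ with the corresponding side of $Q$ changes in one of two ways. For the side other than $V$, it can only grow. For $V$, each old component has interior disjoint from $D$, so it lies in $\beta$ or can be shrunk into the new intersection. In both cases, if the new intersection is elementary, so is the old one.

Let $M=A'\cup_{P'}B'$ be the final splitting. The balls $\beta$ miss the essential circles. If there are no such circles, the balls miss the genus two parts of $P$ and $Q$, which are not elementary. Hence $P'\cap\rho B$ is a copy of $P_B$ and $Q\cap B'=\rho P_B$, and likewise for $A$. It follows that for one of the sets $A'\cap\rho A$, $B'\cap\rho B$ the frontier is a possibly empty union of annuli, and so consists of tori.

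Let $E$ be a component of that set, shrunk away from $Q$. Some frontier torus $T$ of $E$ separates $E$ from $Q$. As $Q$ is not elementary, $Q\not\subset U_T$, so $E\subset U_T$. Thus $E$ is elementary, and the lemma follows.
\end{proof}

\begin{lemma}[\textbf{Non-triviality}]\label{lm:nontrivial}
Let $h\colon M\to\R$ satisfy $h\circ\rho=-h$, and suppose $0$ is a regular value of $h$ and of $h|_{\partial M}$. If the surface $\bar S:=h^{-1}(0)/\rho$ is cut along finitely many disjoint circles in its interior, then some piece is not elementary.
\end{lemma}
\begin{proof}
A generic arc in $\partial M$ from a point $x$ to $\rho x$ crosses $h^{-1}(0)$ an odd number of times. It projects to a loop in $\partial N$, so
\begin{equation}\label{eq:boundary_class}
[\partial\bar S]\neq0\quad\text{in }H_1(\partial N;\Z/2).
\end{equation}

Suppose that all pieces are elementary. Cut $\bar S$ along only those circles of the family that are null-homotopic in $N$, and let $R$ be a resulting component. We claim that $R$ is elementary. We may assume that $R$ contains a circle of the family, so that it consists of elementary pieces glued along circles non-trivial in $\pi_1(N)$. To each piece of the universal cover of $R$, assign the maximal virtually abelian subgroup containing the image of its stabilizer. By (H1), adjacent pieces receive the same subgroup, and hence all pieces do. This subgroup is normalized by the image of $\pi_1(R)$, and so contains it. This proves the claim.

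If some circle of $R\cap\partial N$ is non-trivial in $\pi_1(N)$, then by (H1) the image of $\pi_1(R)$ is conjugate into $\pi_1(\partial N)$, and $R$ lifts to $\widetilde N$. By (H2), the non-trivial circles of $R\cap\partial N$ lift to the compact boundary component of $\widetilde N$, whose inclusion is an isomorphism on $H_1$. All other circles of $\partial R$ are null-homotopic. Therefore the non-trivial circles of $R\cap\partial N$ add up to zero in $H_1(\partial N;\Z/2)$. The trivial ones contribute nothing, since $\partial N$ is incompressible. Summing over $R$ contradicts \eqref{eq:boundary_class}.
\end{proof}

\begin{lemma}[\textbf{Coincidence}]\label{lm:coincidence}
One can isotope $P$ so that $P\cap\rho P$ is the disjoint union of an invariant subsurface $F$ and circles of transverse intersection, where
\begin{enumerate}
\item $F/\rho$ is a non-elementary pair of pants;
\item $B$ and $\rho B$ lie on opposite sides of $F$;
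\item $\overline{P-F}$ consists of annuli with cores non-trivial in $\pi_1(M)$;
\item each circle of transverse intersection is parallel to such a core in $P$, and to the image of such a core in $\rho P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a spine of $B$, and an arc $\tau$ such that $A$ is a regular neighborhood of $\partial M\cup\tau$. By general position in $N$, we may assume that each of them is disjoint from its image under $\rho$. Sweeping out the region between thin neighborhoods of the spine and of $\partial M\cup\tau$ gives a function $f\colon M\to\R$ with these properties:
\begin{itemize}
\item $f>1$ on $\partial M$, and $f$ has no critical value in $[0,1]$;
\item for $s\in[0,1]$, the sets $A_s:=\{f\geq s\}$ and $B_s:=\{f\leq s\}$ form a splitting isotopic to the given one;
\item $W_s:=B_s\cap\rho B_s$ is empty for $s$ near $0$, and $Z_s:=A_s\cap\rho A_s$ lies in a collar of $\partial M$ for $s$ near $1$.
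\end{itemize}
These properties survive small perturbations of $f$.

Put $g:=f\circ\rho$, $h:=f-g$ and $u:=(f+g)/2$, so that $f=u+h/2$. Regard $h$ as a section of a line bundle over $N$, and perturb it so that it satisfies the hypothesis of Lemma \ref{lm:nontrivial}. Let $S:=h^{-1}(0)$ and $\bar S:=S/\rho$. Since $\rho$ reverses both the orientation of $M$ and the coorientation of $S$, the surface $\bar S$ is orientable. Next perturb $u$, as a function on $N$, so that its restriction $\bar u$ to $\bar S$ is Morse over $[0,1]$, with distinct critical values.

On $S$ we have $f=g=u$. The surfaces $\{f=s\}$ and $\{g=s\}$ meet in $S\cap\{u=s\}$, and they are tangent exactly at the critical points of $u|_S$.

The sets $W_s$ increase with $s$, and the sets $Z_s$ decrease. Define
\[c:=\inf\{s\in[0,1] : Z_s\text{ is elementary}\}.\]
For $s$ near $0$ the set $Z_s$ contains the Heegaard surface $\{f=s\}$, so $0<c<1$. By definition, $Z_s$ is elementary for $s>c$. By Lemma \ref{lm:parity} and monotonicity, $W_s$ is elementary for $s<c$.

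\smallskip
\centerline{\textbf{Claim: $\bar u$ has a saddle at level $c$, whose pair of pants is not elementary.}}
\smallskip

Cut $\bar S$ along the levels $c\pm\epsilon$, with $\epsilon$ small. The lower part lies in $W_{c-\epsilon}/\rho$ and the upper part in $Z_{c+\epsilon}/\rho$, so both are elementary. As $\bar S$ is orientable, the middle part consists of annuli and at most one disk or pair of pants. The claim follows from Lemma \ref{lm:nontrivial}.

The pair of pants is a regular neighborhood of a figure-eight graph at level $c$. Let $\Gamma\subset S$ be the preimage of this graph. It has two vertices, exchanged by $\rho$. At these vertices the non-zero covectors $df$ and $dg$ are proportional, and at all other points of $\{f=g=c\}$ they are independent.

\smallskip
\centerline{\textbf{Claim: at both vertices, $dg$ is a negative multiple of $df$.}}
\smallskip

Otherwise it is a positive multiple at both, by symmetry. Then at each point of $\{f=g=c\}$ some vector increases both $f$ and $g$. A partition of unity gives a vector field along which $\min(f,g)$ increases near its level set at $c$. Its flow carries $Z_{c-\epsilon}$ into $Z_{c+\epsilon}$ for small $\epsilon$. So $Z_{c-\epsilon}$ is elementary, contrary to the choice of $c$. This proves the claim.

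\smallskip
Now take $P=\{f=c\}$ and $B=B_c$. By the last claim, there is a vector field $v$ near $\Gamma$ with $df(v)>0>dg(v)$. Replacing $v$ by $v-\rho_*v$, we may assume that $\rho_*v=-v$. As $dh(v)>0$, the flow of $v$ gives a product region $F'\times[-\delta,\delta]$, where $F'$ is a small invariant neighborhood of $\Gamma$ in $S$ and $\rho(x,t)=(\rho x,-t)$.

If $F'$ is thin enough, $P$ meets this region in the graph of a function $\varphi\colon F'\to(-\delta,\delta)$ with $\varphi^{-1}(0)=\Gamma$, and $B$ lies below the graph. Then $\rho P$ is the graph of $-\varphi\circ\rho$, and $\rho B$ lies above it. Both $\varphi$ and $\varphi\circ\rho$ have the sign of $c-u$.

Choose an invariant regular neighborhood $F$ of $\Gamma$ in the interior of $F'$. Choose an invariant function $\eta\colon F'\to[0,1]$ that vanishes exactly on $F$, grows linearly off $\partial F$, and equals $1$ near $\partial F'$. Isotope $P$ by replacing $\varphi$ with $\eta\varphi$. In the product region, $P$ and $\rho P$ now meet exactly in $F$, and (1) and (2) hold.

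No boundary circle of $F/\rho$ is trivial in $\pi_1(N)$, or else $\pi_1(F/\rho)$ would have cyclic image. As $\pi_1(N)$ is torsion-free, the circles of $\partial F$ are non-trivial in $\pi_1(M)$. Hence $\overline{P-F}$ has no disk component. Since $\chi(F)=-2=\chi(P)$, we obtain (3).

Finally, suppose (4) fails. By (3), a transverse circle bounds a disk in $P$ if and only if it is null-homotopic in $M$, and the same holds for $\rho P$. Take an innermost disk $D\subset\rho P-F$, and let $D'\subset P-F$ be the disk bounded by $\partial D$. Being null-homotopic, $\partial D$ is not invariant. Therefore
\[D\cap\rho D\subset(D\cap P)\cap(\rho D\cap\rho P)=\partial D\cap\rho(\partial D)=\emptyset.\]
Replace a slight enlargement of $D'$ by a parallel copy $D_+$ of $D$ that misses $\rho P$. This is an isotopy of $P$ across the ball bounded by $D\cup D'$. The ball misses $F$, because no component of $F$ is elementary. We have $D_+\cap\rho D_+=\emptyset$ and $\rho D_+\cap P=\emptyset$, so the new surface meets its image under $\rho$ in $F$ and fewer circles. Repeating the step gives (4).
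\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Put $P$ in the position of Lemma \ref{lm:coincidence}. A connected double cover of a pair of pants is a four-holed sphere, in which two boundary circles are invariant and the other two are exchanged. So $F$ has one of the two forms in (2).

The invariant complex $G:=\overline{P-F}\cup\overline{\rho P-F}$ consists of annuli meeting along their boundaries and along circles parallel to their cores. Let $Y$ be an invariant regular neighborhood of $G$ that meets $F$ in a collar of $\partial F$. Remove this collar from $F$, keeping the name $F$.

The boundary of $Y$ is a union of annuli, so it consists of tori. Each such torus $T$ contains a loop that is non-trivial in $\pi_1(M)$. By Lemma \ref{lm:tori}, $U_T$ is a solid torus or a collar. The components of $F$ are not elementary and do not cross $T$, so they lie outside $U_T$. Thus no torus of $\partial Y$ separates two components of $F$. Since all these tori separate $M$, the surface $F$ lies in a single component $M_0$ of $\overline{M-Y}$, and $M_0$ is invariant.

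The components of $U:=\overline{M-M_0}$ are the regions $U_T$ for the frontier tori $T$ of $M_0$. Each contains a component of $G$, and hence one of the annuli $\overline{P-F}$. This gives (3), and also $P\cap M_0=F=\rho P\cap M_0$.

Every component of $M_0-F$ is adjacent to $F$ and misses $P\cup\rho P$. By Lemma \ref{lm:coincidence}(2), it lies in exactly one of $B$ and $\rho B$. Hence $\rho H=A\cap M_0$, which is (1). Finally, $H$ and $\rho H$ both miss $\partial M$, because $B$ does. So $\partial M\subset U$, and exactly one component of $U$ is a collar.
\end{proof}

\section{Chirality}\label{sec:chirality}

In this section, until the proof of Theorem \ref{thm:main}, $K$ is an amphichiral hyperbolic knot of tunnel number one, $M$ is its exterior, and $\rho$ is the involution of Lemma \ref{lm:involution}. We use the notation of Theorem \ref{thm:decomposition} and write $T_i:=U_i\cap M_0$.

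\begin{lemma}[\textbf{Types of decompositions}]\label{lm:types}
One of the following holds.
\begin{itemize}
\item[(I)] $k=0$, and $F$ is a four-holed sphere with meridional boundary.
\item[(II)] $k=0$, and $F$ consists of two pairs of pants with longitudinal boundary.
\item[(III)] Each $T_i$ contains exactly two circles of $\partial F$, those on $T_0$ are longitudes of $K$, and either
\begin{itemize}
\item[(a)] $k=1$, and the circles on $T_1$ wind once around $U_1$; or
\item[(b)] $k=2$, $F$ consists of two pairs of pants, and $\rho U_1=U_2$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
The circles of $\partial F$ on $T_i$ are essential, and cut $T_i$ into annuli lying alternately in $H$ and $\rho H$. So their number is even and positive.

Suppose $T_i$ is invariant. Then $\rho|_{T_i}$ is free and orientation-reversing, hence conjugate to $(x,y)\mapsto(x+\frac12,-y)$. It preserves exactly two slopes, and these intersect once. Call the slope whose orientation is preserved \emph{positive}, and the other \emph{negative}. The circles of $\partial F$ on $T_i$ have one of these slopes.

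If their slope is negative, none of them is invariant, since a free involution of a circle preserves the orientation. If it is positive, $\rho$ reverses the transverse direction. It then acts as a reflection on the polygon whose vertices are the circles and whose edges are the annuli. No edge is preserved, because $\rho$ exchanges $H$ and $\rho H$. So exactly two of the circles are invariant.

On $T_0$, the positive slope is the meridian of $K$ and the negative slope is the longitude. On an invariant solid torus $U_i$, the Lefschetz fixed point theorem shows that $\rho$ acts trivially on $H_1(U_i)$, so the meridian of $U_i$ is the negative slope. The circles of $\partial F$ are not null-homotopic. Thus on such a $T_i$ they have positive slope, and wind once around $U_i$.

\smallskip\noindent
\textbf{Case 1: $F$ is a four-holed sphere.}
It has two invariant boundary circles, so the positive slope occurs on exactly one invariant torus. If this torus is $T_0$, no solid torus is invariant. A pair of exchanged solid tori would take up four circles, leaving none for $T_0$. So $k=0$ and (I) holds. Otherwise the positive slope occurs on the boundary of a solid torus, and the circles on $T_0$ are longitudes. The two tori take up all four circles, and (III)(a) holds.

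\smallskip\noindent
\textbf{Case 2: $F$ consists of two pairs of pants.}
None of its six boundary circles is invariant. So the circles on $T_0$ are longitudes, and the solid tori are exchanged in pairs. Counting circles gives (II) or (III)(b).
\end{proof}

Let $\widehat M=M\cup J$ be the result of $0$-surgery on $K$, where $J$ is the attached solid torus.

\begin{lemma}\label{lm:surgery}
If \textup{(III)} holds and $\overline{P-U_0}$ is connected, then $\widehat M\cong S^1\times S^2$.
\end{lemma}
\begin{proof}
Since $H_1(\widehat M)\cong\Z$, it suffices to show that $\widehat M$ is a union of two solid tori glued along their boundaries.

Each $P\cap U_i$ is a single incompressible annulus, and so is parallel into $T_i$. For $i=0$, the region of parallelism is $B\cap U_0$. For $i\geq1$, the annulus cuts $U_i$ into solid tori $A\cap U_i$ and $B\cap U_i$. Let $a_i$ and $b_i$ be the numbers of times its core winds around these. Then $\{a_i,b_i\}=\{1,n\}$, where $n\geq1$ is its winding number in $U_i$. In (III)(a) we have $n=1$, and in (III)(b) the number $n$ is the same for $i=1,2$.

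The surface $\partial H$ arises from $F$ by joining the two circles on each $T_i$ with an annulus. So it is homeomorphic to $P$, and $H$ is connected. The two circles on $T_0$ bound disjoint meridian disks of the solid torus $(A\cap U_0)\cup J$. These disks cut $U_0\cup J$ into two $2$-handles, attached to $H$ and to $\rho H$. Let $V$ and $V'$ be $H$ and $\rho H$ with these $2$-handles attached. Then $\rho|_H$ extends to a homeomorphism $V\to V'$. Put
\[V_A:=V'\cup\bigcup_{i\geq1}(A\cap U_i),\qquad V_B:=V\cup\bigcup_{i\geq1}(B\cap U_i).\]
We have $\widehat M=V_A\cup V_B$. The common boundary is $\overline{P-U_0}$ capped off by the two disks, which is a torus by hypothesis. The same disks cut the handlebody $A\cup J$ into $V_A$ and a ball. Therefore $V_A$ is a solid torus.

If $n=1$, then $V_B\cong V\cong V'\cong V_A$, and we are done. Assume $n\geq2$, so that (III)(b) holds. Each pair of pants has one boundary circle on $T_0$, since $\rho$ exchanges them. As $\overline{P-U_0}$ is connected, each also has one on $T_1$ and one on $T_2$. Capping off the circles on $T_0$ turns the pairs of pants into annuli $F_1,F_2$ with $V\cap V'=F_1\cup F_2$. Thus $\partial V$ is the cyclic union of four annuli
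\[F_1,\quad\alpha_1:=H\cap T_1,\quad F_2,\quad\alpha_2:=H\cap T_2.\]
Their cores are parallel to one curve $t$. Let $t'\subset\partial V'$ be the corresponding curve, and put
\[\Pi:=\pi_1(V)/\ncl{t}\cong\pi_1(V')/\ncl{t'}.\]

\centerline{\textbf{Claim: $V$ and $V'$ are solid tori, and $\Pi=1$.}}
\smallskip

Suppose first that $a_1$ or $a_2$ equals $n$. By van Kampen's theorem,
\[\pi_1(V_A)/\ncl{t'}\cong\Pi*\Z/a_1*\Z/a_2.\]
The left-hand side is cyclic, so $\Pi=1$ and the group has order $n$. In particular, $t'$ is non-trivial in $\pi_1(V_A)\cong\Z$. The annuli $\rho H\cap T_i$, $i=1,2$, are then incompressible in $V_A$, so they cut it into solid tori. One of these is $V'$.

Otherwise $a_1=a_2=1$ and $b_1=b_2=n$. Then $V'\cong V_A$ is a solid torus. Moreover,
\[\pi_1(B)/\ncl{\alpha_1,\alpha_2}\cong\big(\pi_1(H)/\ncl{\alpha_1,\alpha_2}\big)*\Z/n*\Z/n,\]
where the annuli stand for their cores. The left-hand side is generated by two elements, so the first factor on the right is trivial by Grushko's theorem. Its quotient $\Pi$ is trivial too. This proves the claim.

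\smallskip
By the claim, $t$ winds once around $V$, and $t'$ once around $V'$. Each of $V,V'$ is thus the product of a square and a circle, with the four annuli as sides. Gluing them along the opposite sides $F_1,F_2$ gives a thickened torus with boundary $T_1\cup T_2$. Hence $\widehat M=U_1\cup(V\cup V')\cup U_2$ is a union of two solid tori.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Schubert \cite{Schu}, the knot $\mathfrak b(p,q)$ is amphichiral exactly when $q^2\equiv-1\pmod p$. It remains to show that an amphichiral knot $K$ of tunnel number one is a two-bridge knot.

Non-trivial torus knots are chiral. Suppose $K$ is a satellite knot. The companion torus of Lemma \ref{lm:known}\eqref{it:MS} cuts the exterior into two atoroidal pieces. The exterior is not Seifert fibered, so this torus forms its JSJ decomposition. Every symmetry of $K$ can therefore be isotoped to preserve the companion solid torus. Its core is a non-trivial torus knot, so the symmetry preserves the orientation of $\sphere$, a contradiction.

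By Thurston's hyperbolization theorem, $K$ is hyperbolic. It is invertible, so Lemma \ref{lm:involution}, Theorem \ref{thm:decomposition} and Lemma \ref{lm:types} apply.

\smallskip\noindent
\textbf{Case 1: type (I).}
Here $F$ extends to a sphere meeting $K$ in four points. This sphere splits $(\sphere,K)$ into two $2$-string tangles with exteriors $H$ and $\rho H$, and the tangles are mirror images of each other. By Lemma \ref{lm:known}\eqref{it:GR}, $F$ compresses into one of $H,\rho H$, and hence into both.

The boundary of a compressing disk is not parallel to a component of $\partial F$, as meridians are non-trivial in $\pi_1(M)$. So the disk separates the two strings of its tangle, and each string determines a connected summand of $K$. A knotted string and its mirror image would give two non-trivial summands, which is impossible for a hyperbolic knot. Thus both tangles are trivial, and $K$ is a two-bridge knot.

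\smallskip\noindent
\textbf{Case 2: type (II).}
Capping off one pair of pants gives a sphere in $\widehat M$ that meets the core of $J$ three times. Such a sphere is non-separating, contrary to Lemma \ref{lm:gabai}.

\smallskip\noindent
\textbf{Case 3: type (III).}
By Lemmas \ref{lm:surgery} and \ref{lm:gabai}, the annulus $P\cap U_0$ separates $P$. Its core is essential in $P$, so $\overline{P-U_0}$ consists of two one-holed tori. Each is properly embedded in the exterior $\overline{M-U_0}$ of $K$ and bounded by a longitude. Hence $K$ has genus one, and it is a two-bridge knot by Lemma \ref{lm:known}\eqref{it:Sch}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not carry over unchanged to links. The connected sum of the figure-eight knot and the Hopf link is amphichiral and has tunnel number one \cite{Mo}, but it is not a two-bridge link. We make no claim about hyperbolic links. For these, an orientation-reversing involution can have fixed points in the exterior, and then the congruence \eqref{eq:parity} may fail.
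\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} J. Berge, M. Scharlemann, \emph{Multiple genus 2 Heegaard splittings: a missed case}, Algebr. Geom. Topol. \textbf{11} (2011), 1781--1792.

\bibitem{CM09} S. Cho, D. McCullough, \emph{The tree of knot tunnels}, Geom. Topol. \textbf{13} (2009), 769--815.

\bibitem{CM13} S. Cho, D. McCullough, \emph{Iterated splitting and the classification of knot tunnels}, arXiv:1108.3671.

\bibitem{Ga} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem{GR} C. McA. Gordon, A. W. Reid, \emph{Tangle decompositions of tunnel number one knots and links}, J. Knot Theory Ramifications \textbf{4} (1995), 389--409.

\bibitem{HR} C. Hodgson, J. H. Rubinstein, \emph{Involutions and isotopies of lens spaces}, in: Knot theory and manifolds (Vancouver, 1983), Lecture Notes in Math. \textbf{1144}, Springer, 1985, 60--96.

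\bibitem{KS} E. Klimenko, M. Sakuma, \emph{Two-generator discrete subgroups of $\mathrm{Isom}(\mathbb H^2)$ containing orientation-reversing elements}, Geom. Dedicata \textbf{72} (1998), 247--282.

\bibitem{La} M. Lackenby, \emph{Classification of alternating knots with tunnel number one}, Comm. Anal. Geom. \textbf{13} (2005), 151--185.

\bibitem{Li} G. R. Livesay, \emph{Fixed point free involutions on the 3-sphere}, Ann. of Math. \textbf{72} (1960), 603--611.

\bibitem{MB} J. W. Morgan, H. Bass (eds.), \emph{The Smith conjecture}, Academic Press, 1984.

\bibitem{Mo} K. Morimoto, \emph{On composite tunnel number one links}, Topology Appl. \textbf{59} (1994), 59--71.

\bibitem{MS} K. Morimoto, M. Sakuma, \emph{On unknotting tunnels for knots}, Math. Ann. \textbf{289} (1991), 143--167.

\bibitem{RR} Y. Rieck, J. H. Rubinstein, \emph{Invariant Heegaard surfaces in manifolds with involutions and the Heegaard genus of double covers}, arXiv:math/0607145.

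\bibitem{RS} J. H. Rubinstein, M. Scharlemann, \emph{Genus two Heegaard splittings of orientable three-manifolds}, Geom. Topol. Monogr. \textbf{2} (1999), 489--553.

\bibitem{Sch} M. Scharlemann, \emph{There are no unexpected tunnel number one knots of genus one}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1385--1442.

\bibitem{ST} M. Scharlemann, M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\bibitem{Schu} H. Schubert, \emph{Knoten mit zwei Br\"ucken}, Math. Z. \textbf{65} (1956), 133--170.

\bibitem{Wa} Y.-S. Wang, \emph{Unknotting annuli and handlebody-knot symmetry}, arXiv:2104.04272.

\end{thebibliography}

\end{document}
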